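# Optimal denominators in the comparison of the relative Chern character with Beilinson's regulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamme proved that Karoubi's relative Chern character of a smooth complex variety is compatible with Beilinson's regulator $K_i(X)\to H^{2n-i}_{\mathcal D}(X,\mathbb Q(n))$. We determine exactly which coefficient groups can replace $\mathbb Q$. A natural regulator with coefficients in a subgroup $\Lambda\subset\mathbb R$, compatible with the relative Chern character, exists if and only if $\Lambda$ contains $1/\lfloor n-i/2\rfloor!$. Existence holds for all separated complex schemes of finite type. The condition is already necessary on smooth projective varieties.

## 1. Introduction

Schemes are separated and of finite type over $\mathbb C$. For a subgroup $\Lambda\subset\mathbb C$ put $\Lambda(n)=(2\pi\sqrt{-1})^n\Lambda$. Throughout,
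$$i\ge 1,\qquad m=2n-i\ge 1,\qquad N=\lfloor m/2\rfloor!\,.$$

Let $K^{\rm top}(X)$ be the topological $K$-theory spectrum of $X(\mathbb C)$, with Bott element $\beta\in K_2^{\rm top}$. Let $K^{\rm rel}(X)$ be the fibre of the natural map $K(X)\to K^{\rm top}(X)$; see [Bl] for this map when $X$ is singular. There are exact sequences
$$K^{\rm top}_{i+1}(X)\xrightarrow{\ \partial\ }K^{\rm rel}_i(X)\xrightarrow{\ j\ }K_i(X)\to K_i^{\rm top}(X),$$
$$H^{m-1}(X,\Lambda(n))\to H^{m-1}(X,\mathbb C)/F^n\xrightarrow{\ \iota\ }H^m_{\mathcal D}(X,\Lambda(n))\to H^m(X,\Lambda(n)),$$
where $H_{\mathcal D}$ is Deligne–Beilinson cohomology. We study the square
$$
\begin{array}{ccc}
K_i^{\rm rel}(X)&\xrightarrow{\ j\ }&K_i(X)\\
{\scriptstyle \mathrm{ch}^{\rm rel}_{n,i}}\big\downarrow&&\big\downarrow{\scriptstyle r}\\
H^{m-1}(X,\mathbb C)/F^n&\xrightarrow{\ \iota\ }&H^m_{\mathcal D}(X,\Lambda(n)),
\end{array}\tag{$*$}
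$$
in which $\mathrm{ch}^{\rm rel}_{n,i}$ is Tamme's version of Karoubi's relative Chern character. We absorb a universal sign into its definition; see Lemma 2.1.

### Previous results

The main theorem of Tamme's thesis [T1], published in [T2], says that $(*)$ commutes when $X$ is smooth, $\Lambda=\mathbb Q$, and $r$ is Beilinson's regulator $\mathrm{ch}^{\mathcal D}_{n,i}$. Bunke and Tamme [BT] proved a spectrum-level version for smooth varieties, with real coefficients. Tamme's form of the theorem is the one used in the recent work [DT]. With these coefficients the square says nothing about torsion in $K_i(X)$.

The integral Chern classes $c_{n,i}\colon K_i(X)\to H^m_{\mathcal D}(X,\mathbb Z(n))$ of Gillet and Beilinson [Gi, Be] lift the regulator with denominator $(n-1)!$. For a point there is a regulator $K_{2n-1}(\mathbb C)\to\mathbb C/\mathbb Z(n)$ with no denominator [Ka]. Regulators for singular schemes appear in [Le, Bl, Ko].

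### New results

**Theorem A.** For a subgroup $\Lambda\subset\mathbb R$ the following are equivalent.

(a) $1/N\in\Lambda$.

(b) There are homomorphisms $r\colon K_i(X)\to H^m_{\mathcal D}(X,\Lambda(n))$, natural on all schemes $X$, that make $(*)$ commute.

(c) There are such homomorphisms that are defined and natural only on smooth projective varieties.

The implication (a)$\Rightarrow$(b) follows from a more precise statement.

**Theorem B.** For every scheme $X$ there is a canonical homomorphism, natural in $X$,
$$\rho_{n,i}\colon K_i(X)\to H^m_{\mathcal D}\big(X,\tfrac1N\mathbb Z(n)\big)$$
with the following properties.

1. $\rho_{n,i}\circ j=\iota\circ \mathrm{ch}^{\rm rel}_{n,i}$.
2. Its image with coefficients $\mathbb Q(n)$ is $\mathrm{ch}^{\mathcal D}_{n,i}$.
3. The integral class $N\rho_{n,i}$ divides the Chern class:
$$c_{n,i}=(-1)^{n-1}\frac{(n-1)!}{N}\,(N\rho_{n,i})\quad\text{in }H^m_{\mathcal D}(X,\mathbb Z(n)).$$

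The same statements hold with the bottom row of $(*)$ replaced by
$$\mathbb H^{m-1}(X^{\rm an},\Omega^{<n})\to \mathbb H^m(X^{\rm an},\Lambda(n)\to\mathcal O\to\dots\to\Omega^{n-1}).$$

Properties 1 and 2 together contain Tamme's theorem. The last variant is sensitive to nilpotents. For projective $X$ its target is the cohomology of [Le].

The denominator $N$ depends only on the cohomological degree $m$. It equals $1$ for $m\le3$. On schemes of dimension at most $d$, the single denominator $d!$ works for all $n$ and $i$, whereas $(n-1)!$ is unbounded. This has the following effect on torsion.

**Corollary C.** Let $X$ be smooth projective, with torsion-free integral cohomology and Betti numbers $b_q$. Let $i\ge\max(1,\dim X)$. Then $\bigoplus_n\rho_{n,i}$ maps $K_i(X)_{\rm tors}$ onto the torsion subgroup of its target, with kernel of order
$$\prod_{m\ge1,\ m\equiv i\ (2)}\big(\lfloor m/2\rfloor!\big)^{b_{m-1}}.$$

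This order depends only on $X$ and the parity of $i$, and it is $1$ for curves. For $\bigoplus_n c_{n,i}$ the corresponding order tends to infinity with $i$.

The passage to singular schemes uses standard descent. The main new content is the exact denominator. Its sufficiency rests on a Hodge-theoretic vanishing statement, Lemma 3.2. Its necessity for even $i$ rests on a construction with Godeaux–Serre varieties. The map $\rho_{n,i}$ is independent of all choices, but we do not claim that properties 1–3 characterize it.

## 2. Universal classes

We work with $\infty$-categories. All limits and colimits are homotopy limits and colimits.

### 2.1. Hodge theory

For smooth $X$ let $\mathcal F^p(X)$ be the colimit of $R\Gamma(\bar X,\Omega^{\ge p}(\log))$ over good compactifications $\bar X$. This presheaf of complexes satisfies Zariski descent and maps to the singular cochains $C^*(X(\mathbb C);\mathbb C)$. We use the following standard facts [De, EV].

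* For a smooth simplicial variety $X$, the group $H^q(\mathcal F^p(X))$ injects into $H^q(X,\mathbb C)$ with image $F^p$. Moreover $F^p\cdot F^{p'}\subset F^{p+p'}$.
* The simplicial variety $B\mathrm{GL}_\nu$ has no odd cohomology, and $H^{2p}$ has Hodge type $(p,p)$. In each degree the cohomology stabilizes as $\nu\to\infty$.
* The Hodge filtration and the Deligne–Beilinson cohomology of a scheme are those of any smooth proper hypercover. Any two hypercovers have a common refinement, and every morphism lifts to suitable hypercovers.

### 2.2. Triples

The following formalism generalizes the cones in which Tamme's refined classes live [T1, §2.3].

Let $P\mapsto|P|$ be the colimit-preserving extension of $X\mapsto X(\mathbb C)$ to presheaves of spaces on smooth schemes. It preserves finite products and has the right adjoint $T\mapsto \mathrm{Map}(-(\mathbb C),T)$.

A *triple* $\mathbf P=(P,T)$ consists of a pointed presheaf $P$, a pointed space $T$, and a pointed map $|P|\to T$, which we omit from the notation. Limits, colimits and smash products of triples are formed componentwise. We write $[-,-]$ for homotopy classes of morphisms.

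Extend $\mathcal F^n$ to pointed presheaves by sending $X_+$ to $\mathcal F^n(X)$ and colimits to limits. For a subgroup $\Lambda\subset \mathbb C$ define
$$D(\mathbf P,\Lambda(n))=\mathcal F^n(P)\times_{\tilde C^*(|P|;\mathbb C)}\tilde C^*(T;\Lambda(n)),$$
and let $H^*_{\mathcal D}(\mathbf P,\Lambda(n))$ be its cohomology. The *topological part* of a class is its image in $\tilde H^*(T;\Lambda(n))$. The definition gives an exact sequence
$$
\begin{aligned}
H_{\mathcal D}^{m-1}(\mathbf P,\mathbb C(n))&\to\tilde H^{m-1}(T;\mathbb C/\Lambda(n))\to H^m_{\mathcal D}(\mathbf P,\Lambda(n))\\
&\to H^m_{\mathcal D}(\mathbf P,\mathbb C(n))\to \tilde H^m(T;\mathbb C/\Lambda(n)).
\end{aligned}\tag{2.1}
$$
Its first and last maps reduce the topological part modulo $\Lambda(n)$.

A smooth variety or smooth simplicial variety $X$ gives three triples:

| Triple | $H^m_{\mathcal D}(-,\Lambda(n))$ |
|---|---|
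| $\mathbf X^{\rm top}=(*,X(\mathbb C)_+)$ | $H^m(X,\Lambda(n))$ |
| $\mathbf X=(X_+,X(\mathbb C)_+)$ | $H^m_{\mathcal D}(X,\Lambda(n))$ |
| $\mathbf X^{\rm rel}=(X_+,*)$ | $H^{m-1}(X,\mathbb C)/F^n$ |

They form a cofibre sequence $\mathbf X^{\rm top}\to\mathbf X\to\mathbf X^{\rm rel}$. We fix the sign in the last identification so that $\mathbf X\to\mathbf X^{\rm rel}$ induces $\iota$. Note that the cohomology of $\mathbf X^{\rm rel}$ does not depend on $\Lambda$.

### 2.3. Chern classes and the relative Chern character

Let $B\subset\Omega^\infty K$ be the rank-zero part. Put
$$\mathbf B=(B,BU),\qquad \mathbf K=\Omega^i\mathbf B=(\Omega^{\infty+i}K,E),\qquad E=\Omega^iBU.$$
For smooth $X$ we have
$$[\mathbf X,\mathbf K]=K_i(X),\qquad[\mathbf X^{\rm rel},\mathbf K]=K_i^{\rm rel}(X),\qquad [\mathbf X^{\rm top},\mathbf K]=K_i^{\rm top}(X).$$
The cofibre sequence above induces $j$ and, up to sign, $\partial$. For simplicial $X$ we take these formulas as definitions.

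On Zariski stalks the map $B\mathrm{GL}\to B$ is Quillen's plus construction, hence a homology equivalence. It therefore induces an isomorphism on cohomology with values in any presheaf of complexes satisfying Zariski descent [BG]. The same holds for its smash square. The Hodge structure of $B\mathrm{GL}$ now shows that, for $p\ge1$, taking topological parts gives isomorphisms
$$H^{2p}_{\mathcal D}(\mathbf B,\Lambda(p))\cong H^{2p}(BU;\Lambda(p)),\qquad H^{2p}_{\mathcal D}(\mathbf B\wedge\mathbf B,\Lambda(p))\cong H^{2p}(BU\wedge BU;\Lambda(p)).\tag{2.2}$$
So $\mathbf B$ carries universal classes $c_p$ and $\mathrm{ch}_p$, with coefficients $\mathbb Z(p)$ and $\mathbb Q(p)$ respectively.

Let $\sigma^i$ denote pullback along the counit $\Sigma^i\mathbf K\to\mathbf B$, followed by desuspension. Put
$$z_p=\sigma^i(\mathrm{ch}_p)\in H^{2p-i}_{\mathcal D}(\mathbf K,\mathbb Q(p)).$$
We use the same symbol for its image with complex coefficients. Since $i\geq 1$, the map $x\mapsto x^*z_p$ is additive on $[\mathbf P,\mathbf K]=[\Sigma^i\mathbf P,\mathbf B]$ for every triple $\mathbf P$.

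For $x\in K_i(X)$, Gillet's definitions read
$$c_{n,i}(x)=x^*\sigma^i(c_n),\qquad \mathrm{ch}^{\mathcal D}_{n,i}(x)=x^*z_n.$$
For $w\in K_i^{\rm rel}(X)$ we put
$$\mathrm{ch}^{\rm rel}_{n,i}(w)=w^*z_n\in H^{m-1}(X,\mathbb C)/F^n.$$
For singular $X$, all three maps are defined by first pulling back to a smooth proper hypercover.

Naturality along $\mathbf X^{\rm rel}\to\Sigma\mathbf X^{\rm top}$ gives
$$\mathrm{ch}^{\rm rel}_{n,i}(\partial\xi)=\pm\mathrm{ch}_n(\xi)\bmod F^n,\qquad \xi\in K^{\rm top}_{i+1}(X).\tag{2.3}$$
Here, for $\xi\in K^{\rm top}_k$, the class $\mathrm{ch}_n(\xi)$ is $(2\pi\sqrt{-1})^n$ times the component of degree $2n-k$ of the usual Chern character.

**Lemma 2.1.** For smooth $X$, the map $\mathrm{ch}^{\rm rel}_{n,i}$ is the relative Chern character of [T1], up to a sign depending only on $n$ and $i$.

*Proof.* We disregard the universal signs that come from conventions for Chern classes, cones and suspensions. Tamme treats general $X$ by passing to an affine Jouanolou torsor, so by naturality we may assume $X=\operatorname{Spec}R$.

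Let $\Phi$ and $\Phi^+$ be the fibres of the maps from $B\mathrm{GL}(R)$ and $B\mathrm{GL}(R)^+$ to $\mathrm{Map}(X(\mathbb C),BU)$. The map $\Phi\to\Phi^+$ is acyclic, and $\Phi^+$ is a union of components of $\mathrm{Map}(\mathbf X^{\rm rel},\mathbf B)$. Tamme constructs a class in $H^{2n-1}(X\times\Phi,\mathbb C)/F^n$. He takes its slant product with the Hurewicz image of $w\in\pi_i(\Phi^+)$ [T1, §§3.2–3.3].

His class is constructed for each $\mathrm{GL}_\nu$, compatibly in $\nu$, as follows [T1, §2.3]. The universal refined class is the unique lift of $\mathrm{ch}_n$ to
$$H^{2n}\Big(\operatorname{fib}\big(\mathcal F^n((B\mathrm{GL}_\nu)_+)\to C^*(|E\mathrm{GL}_\nu|;\mathbb C)\big)\Big).$$
He pulls it back along the tautological algebraic map to $B\mathrm{GL}_\nu$, together with the tautological topological lift of that map to $E\mathrm{GL}_\nu$.

The displayed fibre is $D(-,\mathbb C(n))$ of the triple
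$$\big((B\mathrm{GL}_\nu)_+,\ \operatorname{cofib}(|E\mathrm{GL}_\nu|\to|B\mathrm{GL}_\nu|)\big).$$
Since $|E\mathrm{GL}_\nu|$ is contractible, this triple maps to $\mathbf B$. By uniqueness, the refined class is the pullback of $\mathrm{ch}_n$. A topological lift to $E\mathrm{GL}_\nu$ is the same as a null-homotopy. Hence Tamme's class is the pullback of $\mathrm{ch}_n$ along the evaluation map $\Phi_+\wedge\mathbf X^{\rm rel}\to\mathbf B$.

The evaluation map extends over $\Phi^+$. The slant product with $w\colon S^i\to\Phi^+$ is therefore the desuspended pullback of $\mathrm{ch}_n$ along $S^i\wedge\mathbf X^{\rm rel}\to\mathbf B$. This is $w^*z_n$. ∎

Theorem A is unaffected by this sign, since $r$ may be replaced by $-r$.

## 3. Construction of the regulator

**Lemma 3.1.** Let $k\ge1$ and $q=2n-k\ge0$. The $k$-fold cohomology suspension of $\mathrm{ch}_n$, in $H^q(\Omega^kBU;\mathbb Q(n))$, comes from a class with coefficients in $\frac1{\lfloor q/2\rfloor!}\mathbb Z(n)$.

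*Proof.* By Bott periodicity, this class is $\pm(2\pi\sqrt{-1})^n$ times the degree $q$ component of the usual Chern character on $\mathbb Z\times BU$ or on $U$.

If $q=2s$, then $s!\,\mathrm{ch}_s$ is an integer polynomial in the Chern classes, or the rank if $s=0$. If $q=2s+1$, the component is the suspension of $\mathrm{ch}_{s+1}$. By Newton's formula, $\mathrm{ch}_{s+1}\equiv(-1)^sc_{s+1}/s!$ modulo decomposable classes, and suspension kills decomposable classes. ∎

By Lemma 3.1 and (2.1), the class $z_n\in H^m_{\mathcal D}(\mathbf K,\mathbb C(n))$ has a lift
$$u\in H^m_{\mathcal D}\big(\mathbf K,\tfrac1N\mathbb Z(n)\big).$$
A priori this lift is neither unique nor additive. The next lemma shows that both defects vanish on varieties. Its even case is the familiar parity argument, used for differential Chern classes in [Bu]. Its odd case uses the Hodge filtration and the hypothesis $i\ge1$.

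**Lemma 3.2.** Let $\Lambda\subset\mathbb C$ be a subgroup and let $k\ge1$. Suppose that $v\in H^m_{\mathcal D}(\mathbf K^k,\Lambda(n))$ maps to zero in $H^m_{\mathcal D}(\mathbf K^k,\mathbb C(n))$. Then $x^*v=0$ for every smooth simplicial variety $X$ and every morphism $x\colon\mathbf X\to\mathbf K^k$.

*Proof.* By (2.1), $v$ comes from a class $\bar a\in\tilde H^{m-1}(E^k;\mathbb C/\Lambda(n))$.

If $i$ is even, then $E\simeq\mathbb Z\times BU$ and $m-1$ is odd. So $\bar a=0$.

Suppose $i$ is odd, so that $E\simeq U$. The integral homology of $E^k$ is free, so $\bar a$ lifts to a class $a\in\tilde H^{m-1}(E^k;\mathbb C)$. The ring $H^*(E^k;\mathbb C)$ is the exterior algebra on the topological parts of the classes $z_p$ with $2p>i$, pulled back from the $k$ factors.

These generators have odd degree, while $a$ is reduced and has even degree. Hence $a$ is a linear combination of products of $l\ge2$ generators. If such a product has indices $p_1,\dots,p_l$, comparing degrees gives $\sum_b(2p_b-i)=2n-i-1$. Therefore
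$$2\sum_b p_b=2n+(l-1)i-1\ge 2n.$$

The pullback to $X$ of a generator of index $p$ is the topological part of a class in $H^{2p-i}_{\mathcal D}(X,\mathbb Q(p))$, so it lies in $F^p$. It follows that $x^*a\in F^nH^{m-1}(X,\mathbb C)$. Thus $x^*\bar a$ lies in the image of the first map of (2.1) for $\mathbf X$. Exactness gives $x^*v=0$. ∎

**Lemma 3.3.** In $H^m_{\mathcal D}(\mathbf K,\mathbb C(n))$ we have $\sigma^i(c_n)=(-1)^{n-1}(n-1)!\,z_n$.

*Proof.* The class $c_n-(-1)^{n-1}(n-1)!\,\mathrm{ch}_n$ is decomposable in $H^*(BU;\mathbb C)$. By (2.2), the corresponding class on $\mathbf B$ is a pullback along the reduced diagonal $\mathbf B\to\mathbf B\wedge\mathbf B$.

The composite $\Sigma^i\mathbf K\to\mathbf B\to\mathbf B\wedge\mathbf B$ factors through the reduced diagonal of $\Sigma^i\mathbf K$. That map is null, because $S^1\to S^1\wedge S^1$ is null. ∎

### Proof of Theorem B

First let $X$ be a smooth simplicial variety, and define
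$$\rho_{n,i}(x)=x^*u.$$
This is natural in $X$. By Lemma 3.2 with $k=1$, it does not depend on the lift $u$.

*Additivity.* Let $\mu\colon\mathbf K^2\to\mathbf K$ be the addition. Since $z_n$ is additive, the class $\mu^*u-\mathrm{pr}_1^*u-\mathrm{pr}_2^*u$ vanishes with complex coefficients. Lemma 3.2 with $k=2$ shows that $\rho_{n,i}$ is a homomorphism.

*Property 1.* The element $j(w)$ is the composite $\mathbf X\to\mathbf X^{\rm rel}\xrightarrow{w}\mathbf K$. Hence $\rho_{n,i}(jw)=\iota(w^*u)$. The cohomology of $\mathbf X^{\rm rel}$ does not depend on the coefficients, so $w^*u=w^*z_n=\mathrm{ch}^{\rm rel}_{n,i}(w)$.

*Property 2.* Apply Lemma 3.2 with $\Lambda=\mathbb Q$ to $u-z_n$.

*Property 3.* Since $\lfloor m/2\rfloor\le n-1$, the number $(n-1)!/N$ is an integer. By Lemma 3.3, the integral class
$$\sigma^i(c_n)-(-1)^{n-1}\frac{(n-1)!}{N}\,(Nu)$$
vanishes with complex coefficients. Apply Lemma 3.2 with $\Lambda=\mathbb Z$.

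For an arbitrary scheme $X$, choose a smooth proper hypercover $X_\bullet\to X$. Define $\rho_{n,i}$ as the composite
$$K_i(X)\to K_i(X_\bullet)\to H^m_{\mathcal D}(X_\bullet,\tfrac1N\mathbb Z(n))=H^m_{\mathcal D}(X,\tfrac1N\mathbb Z(n)).$$
Naturality on simplicial varieties and the last fact in §2.1 show that this is independent of the hypercover and natural in $X$. Properties 1–3 are inherited from $X_\bullet$.

*The analytic variant.* Form triples using presheaves on all schemes, and replace $\mathcal F^p$ by the Zariski sheaf
$$\mathcal F^p_{\rm an}(X)=\operatorname{fib}\big(C^*(X(\mathbb C);\mathbb C)\to R\Gamma(X^{\rm an},\Omega^{<p})\big).$$
The degree $m$ cohomology groups of $\mathbf X^{\rm rel}$ and $\mathbf X$ are then the two groups in the statement.

On smooth schemes there is a map $\mathcal F^p\to\mathcal F^p_{\rm an}$ over singular cochains. The presheaves $B\mathrm{GL}$ and $B\mathrm{GL}\wedge B\mathrm{GL}$ are colimits of smooth schemes, and $B\mathrm{GL}\to B$ is still a homology equivalence on stalks. So the universal classes in (2.2), and the relation used in Lemma 3.3, map to the new theory.

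The only further input was in Lemma 3.2: the images of $H^*(\mathcal F^p_{\rm an}(X))$ in $H^*(X,\mathbb C)$ must form a decreasing multiplicative filtration. The $p$-th image consists of the classes whose image in $\mathbb H^*(X^{\rm an},\Omega^\bullet)$ comes from $\mathbb H^*(X^{\rm an},\Omega^{\ge p})$. The wedge product gives multiplicativity. The proof above now applies directly to every scheme $X$. ∎

## 4. Optimality

The implication (b)$\Rightarrow$(c) of Theorem A is trivial. We prove (c)$\Rightarrow$(a). Fix $\Lambda\subset\mathbb R$ and $r$ as in (c).

If $Y$ is smooth projective, then $F^n\cap H^{m-1}(Y,\mathbb R(n))=0$, because $m-1<2n$. The square $(*)$ and the description of $\ker\iota$ therefore give:

**(†)** Suppose that $w\in K_i^{\rm rel}(Y)$ satisfies $r(jw)=0$, and that $\mathrm{ch}^{\rm rel}_{n,i}(w)$ is represented by $t\in H^{m-1}(Y,\mathbb R(n))$. Then $t$ comes from $H^{m-1}(Y,\Lambda(n))$.

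### 4.1. Periods

Put $q=\lfloor(m-1)/2\rfloor$. Define $Y$ and $\xi\in K^{\rm top}_{i+1}(Y)$ as follows.

* If $i$ is odd, let $Y=\mathbb P^q$ and $\xi=\beta^{(i+1)/2}[\mathcal O(1)]$.
* If $i$ is even, let $Y=J\times\mathbb P^q$ for an elliptic curve $J$, and let $\xi=\beta^{i/2}\,\theta\,[\mathcal O(1)]$. Here $\theta\in K_1^{\rm top}(J)$ is the class of a map $J(\mathbb C)\to U(1)$ representing an indivisible element of $H^1(J,\mathbb Z)$.

In both cases $\mathrm{ch}_n(\xi)$ is $(2\pi\sqrt{-1})^n/q!$ times an indivisible integral class. Since $j\partial\xi=0$, formula (2.3) and (†) give
$$1/q!\in\Lambda.\tag{4.1}$$
This proves (a) when $i$ is odd, and also when $m=2$.

For the rest of the proof let $i$ be even and $m=2s$ with $s\ge2$. Thus $N=s!$ and $n>s$. By (4.1), $\mathbb Z\subset\Lambda$.

The missing factor $s$ cannot be detected on a single variety. Indeed, if $1/(s-1)!\in\Lambda$, then $\iota\circ\mathrm{ch}^{\rm rel}_{n,i}$ kills the image of $\partial$, by (2.3) and Lemma 3.1. It then extends to $K_i(X)$ for each $X$ separately, because the image of $\iota$ is divisible. So we must use naturality.

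### 4.2. Three lemmas

**Lemma 4.1.** Let $Y\subset X$ be a closed embedding of smooth varieties with $F^nH^m(X,\mathbb C)=0$. Let $y\in K_i(X)$, and let $\xi\in K_i^{\rm top}(X,Y)$ lift the topological class of $y$. Then there are $w\in K_i^{\rm rel}(Y)$ and $t\in H^{m-1}(Y,\mathbb C)$ such that
$$jw=y|_Y,\qquad \mathrm{ch}^{\rm rel}_{n,i}(w)=t\bmod F^n,\qquad \delta t=\pm\mathrm{ch}_n(\xi).$$
Here $\delta\colon H^{m-1}(Y,\mathbb C)\to H^m(X,Y;\mathbb C)$ is the coboundary.

*Proof.* Let $\mathbf P=(X_+,X(\mathbb C)/Y(\mathbb C))$. The classes $y$ and $\xi$, with a homotopy between their images, define a morphism $g\colon\mathbf P\to\mathbf K$. Let $w$ be its composite with $\mathbf Y^{\rm rel}\to\mathbf P$. Then $jw=y|_Y$.

By the definition of $D$,
$$D(\mathbf P,\mathbb C(n))=\operatorname{fib}\big(\mathcal F^n(X)\to C^*(Y(\mathbb C);\mathbb C)\big).$$
Since $H^m(\mathcal F^n(X))=0$, the class $g^*z_n$ comes from some $t\in H^{m-1}(Y,\mathbb C)$. Pulling back to $\mathbf Y^{\rm rel}$ gives the second formula. Pulling back to $(*,X(\mathbb C)/Y(\mathbb C))$ gives the third. ∎

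**Lemma 4.2.** Let $L$ be a line bundle on a smooth projective variety $X$ with $L^{\otimes N}$ trivial. Then $\tau=[L]-1\in K_0(X)$ is torsion, and $\beta^{i/2}\tau\in K_i^{\rm top}(X)$ comes from $K_i(X)$.

*Proof.* The element $\tau$ is nilpotent. The relation $(1+\tau)^N=1$ reads $\tau\cdot(N+\text{nilpotent})=0$. Hence $\tau$ is torsion.

By Suslin's theorem [Su], $K(\mathbb C)\to K^{\rm top}(\mathbb C)$ is an isomorphism on homotopy groups with finite coefficients in degrees $\ge0$. So $K^{\rm rel}_{i-1}(\mathbb C)$ is divisible.

The obstruction to lifting $\beta^{i/2}\tau$ is $\tau\cdot\partial(\beta^{i/2})\in K^{\rm rel}_{i-1}(X)$. This is the product of a torsion element with the pullback of an element of a divisible group, so it is zero. ∎

Let $G=\mu_N$. A *marked variety* is a smooth projective variety, possibly empty or disconnected, with a $G$-torsor and an ample line bundle. The marking defines a classifying map to $BG\times\mathbb{CP}^\infty$. The next lemma is the Godeaux–Serre construction (compare [AH2]) with a prescribed subvariety, using the Bertini argument of [KA].

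**Lemma 4.3.** Let $Z$ be a marked variety with ample bundle $A$, and let $d>2\dim Z$ with $d\ge2$. There are a marked variety $X$ of dimension $d$, an integer $a\ge1$, and a closed embedding $Z\to X$ such that:

* the classifying map of $X$ is $d$-connected;
* the torsor on $X$ restricts to the torsor on $Z$, and the ample bundle on $X$ restricts to $A^{\otimes a}$.

*Proof.* Let $\pi\colon\tilde Z\to Z$ be the torsor. For large $a$, the $G$-linearized bundle $\pi^*A^{\otimes a}$ embeds $\tilde Z$ equivariantly in $\mathbb P(V)$ for a representation $V$ of $G$. Add copies of the regular representation to $V$ until the locus with nontrivial stabilizer has codimension greater than $d$.

Put $Q=\mathbb P(V)/G$, and let $Q^\circ$ be the quotient of the free locus. Then $Q^\circ$ is smooth and contains $Z$. Let $X$ be the intersection of $\dim Q-d$ general hypersurfaces of large degree in $Q$ that contain $Z$.

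The linear system has no base points outside $Z$. So $X$ misses $Q\setminus Q^\circ$, and it is smooth of dimension $d$ outside $Z$. Along $Z$, the differentials of the equations are $\dim Q-d$ general sections of a globally generated bundle of rank $\dim Q-\dim Z$. They are dependent in codimension $d-\dim Z+1>\dim Z$, hence nowhere. Thus $X$ is smooth.

The preimage $\tilde X\subset\mathbb P(V)$ is a $G$-torsor over $X$ and a smooth complete intersection. The bundle $\mathcal O(1)$ descends to an ample bundle on $X$. This marking restricts to $Z$ as required.

By the Lefschetz theorem, $\tilde X\to\mathbb P(V)$ is $d$-connected. Hence the preimage $W$ of $\tilde X$ in the unit sphere of $V$ is $(d-1)$-connected. The group $G\times S^1$ acts freely on $W$ with quotient $X(\mathbb C)$. So $W$ is the homotopy fibre of the classifying map, which is therefore $d$-connected. ∎

We also use three standard properties of the Atiyah–Hirzebruch spectral sequence of a finite complex or pair [AH1].

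* Its differentials have torsion images.
* If a class in $K_0^{\rm top}$ has skeletal filtration $\ge 2s$ and leading term represented by $e\in H^{2s}(-;\mathbb Z)$, then its Chern character in degree $2s$ is the rational image of $e$.
* For a line bundle $L$, the class $([L]-1)^s$ has filtration $\geq 2s$ and leading term $c_1(L)^s$.

Here and below, first Chern classes are taken in $H^2(-;\mathbb Z)$.

### 4.3. The remaining factor

**Step 1: the varieties.** We have
$$H^*(BG\times\mathbb{CP}^\infty;\mathbb Z)=\mathbb Z[\gamma,h]/(N\gamma),\qquad\deg\gamma=\deg h=2.\tag{4.2}$$
On a marked variety, $h$ is the first Chern class of the ample bundle, and $\gamma=c_1(L)$ for the line bundle $L$ associated with the torsor.

Apply Lemma 4.3 to the empty variety with $d=2s+1$, and call the result $X$. Let $Z$ be the disjoint union of copies of $X$ indexed by $k=0,\dots,s$. Mark the $k$-th copy by the $k$-th power of the torsor and by the original ample bundle.

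Apply Lemma 4.3 to $Z$. We obtain a marked variety $X'$, with data $L',\gamma',h'$, and morphisms $f_0,\dots,f_s\colon X\to X'$ such that
$$f_k^*L'=L^{\otimes k},\qquad f_k^*\gamma'=k\gamma,\qquad f_k^*h'=ah.$$
In degrees at most $2s$, the integral cohomology of both $X$ and $X'$ is given by (4.2). Since $\Lambda$ is torsion-free, their cohomology with coefficients in $\Lambda$ is obtained by tensoring with $\Lambda$.

**Step 2: a class killed by $r$.** By Lemma 4.2, there is $x\in K_i(X')$ with topological class $\beta^{i/2}([L']-1)$. Put
$$y=\sum_{k=0}^s(-1)^{s-k}\binom sk f_k^*x\in K_i(X).$$
The topological class of $y$ is $\beta^{i/2}([L]-1)^s$.

Write the image of $r(x)$ in $H^{2s}(X',\Lambda(n))$ as $\sum_{b=0}^s\lambda_b\,\gamma'^{\,b}h'^{\,s-b}$ with $\lambda_b\in\Lambda(n)$. The sum $\sum_k(-1)^{s-k}\binom sk k^b$ equals $0$ for $b<s$ and $s!$ for $b=s$. By naturality and additivity, the image of $r(y)$ in $H^{2s}(X,\Lambda(n))$ is therefore
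$$s!\,\lambda_s\gamma^s=0.$$
Since $H^{2s-1}(X,\mathbb C)=0$, it follows that
$$r(y)=0.\tag{4.3}$$

**Step 3: a subvariety on which $y$ is topologically trivial.** This step is in the spirit of Schoen's examples of torsion in Griffiths groups [Sc].

Let $Y\subset X$ be a general intersection of two very ample divisors. It is smooth of dimension $2s-1$, and the pair $(X,Y)$ is $(2s-1)$-connected. In degrees at most $2s-2$, the homology of $Y$ is that of $BG\times\mathbb{CP}^\infty$, which is torsion-free in even degrees. By Poincaré duality, $H^{2k}(Y,\mathbb Z)$ is torsion-free for all $k\ge s$.

No nonzero Atiyah–Hirzebruch differential can hit these groups. So the part of $K_0^{\rm top}(Y)$ of filtration $\ge2s$ is torsion-free. The class $([L]-1)^s$ is torsion and has filtration $\ge2s$, so it vanishes on $Y$. Choose a lift $\eta\in K_0^{\rm top}(X,Y)$ of this class.

Since $(X,Y)$ is $(2s-1)$-connected, $\eta$ has filtration $\ge 2s$ and a leading term $e\in H^{2s}(X,Y;\mathbb Z)$. The odd cohomology of $X$ vanishes below degree $2s$, so no differential hits $H^{2s}(X,\mathbb Z)$. Naturality of leading terms therefore gives
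$$e\longmapsto\gamma^s\quad\text{in }H^{2s}(X,\mathbb Z).\tag{4.4}$$

**Step 4: conclusion.** The space $H^{2s}(X,\mathbb C)$ is spanned by $h^s$, which has type $(s,s)$. As $n>s$, we get $F^nH^{2s}(X,\mathbb C)=0$.

Apply Lemma 4.1 with $\xi=\beta^{i/2}\eta$. We obtain $w$ with $jw=y|_Y$, and a representative $t$ of $\mathrm{ch}^{\rm rel}_{n,i}(w)$ with
$$\delta t=\pm(2\pi\sqrt{-1})^ne.$$
The map $\delta$ is defined over $\mathbb Q$, and it is injective because $H^{2s-1}(X,\mathbb C)=0$. So $t\in H^{2s-1}(Y,\mathbb Q(n))$.

By (4.3) and naturality, $r(jw)=0$. By (†), the class $(2\pi\sqrt{-1})^{-n}t$ comes from some $t_0\in H^{2s-1}(Y,\Lambda)$.

By the connectivity of the pair, $H^{2s}(X,Y;\Lambda)=\operatorname{Hom}(H_{2s}(X,Y),\Lambda)$. This group injects into $H^{2s}(X,Y;\mathbb C)$. Recall that $1\in\Lambda$. We conclude that
$$e\otimes1=\pm\delta t_0\quad\text{in }H^{2s}(X,Y;\Lambda).$$
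By (4.4) and exactness, $\gamma^s\otimes1=0$ in $H^{2s}(X,\Lambda)$.

By (4.2), $\gamma^s$ generates a direct summand $\mathbb Z/N$ of $H^{2s}(X,\mathbb Z)$. Hence $1\in N\Lambda$, that is, $1/N\in\Lambda$. This completes the proof of Theorem A. ∎

## 5. Proof of Corollary C

We use the Quillen–Lichtenbaum theorem: for smooth $X$, the map $K(X)\to K^{\rm top}(X)$ is an isomorphism on homotopy groups with finite coefficients in degrees $\ge\dim X$. It follows from the Rost–Voevodsky theorem [Vo]; see [PW]. Under our hypothesis on $i$, it implies that $K_i^{\rm rel}(X)$ is a $\mathbb Q$-vector space.

The integral cohomology is torsion-free, so the Atiyah–Hirzebruch spectral sequence degenerates and $K_*^{\rm top}(X)$ is torsion-free. Put
$$\Gamma=K^{\rm top}_{i+1}(X),\qquad V=\bigoplus_nH^{2n-i-1}(X,\mathbb Q(n)).$$
The Chern character, with the signs of (2.3), identifies $\Gamma$ with a lattice in $V$. This lattice has a basis whose leading terms form a basis of $\bigoplus_nH^{2n-i-1}(X,\mathbb Z(n))$. The two lattices therefore have the same covolume.

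Extend $\partial$ to a $\mathbb Q$-linear map $\partial_{\mathbb Q}\colon V\to K_i^{\rm rel}(X)$. By (2.3), its composite with $\bigoplus_n\mathrm{ch}^{\rm rel}_{n,i}$ is the natural map
$$V\to\bigoplus_nH^{2n-i-1}(X,\mathbb C)/F^n.$$
This map is injective, as noted at the start of §4. So $\partial_{\mathbb Q}$ is injective.

A torsion element of $K_i(X)$ vanishes in $K_i^{\rm top}(X)$. So it equals $jw$ for some $w$, and a nonzero multiple of $w$ lies in $\partial\Gamma$. Hence $j\partial_{\mathbb Q}$ induces an isomorphism $V/\Gamma\cong K_i(X)_{\rm tors}$; compare [PW].

Now put
$$\Gamma'=\bigoplus_n\frac1{\lfloor m/2\rfloor!}H^{m-1}(X,\mathbb Z(n)),\qquad m=2n-i.$$
By the exact sequence for Deligne–Beilinson cohomology in §1, the torsion subgroup of the target of $\bigoplus_n\rho_{n,i}$ is $V/\Gamma'$. By Theorem B(1), the map on torsion is the projection $V/\Gamma\to V/\Gamma'$. It is surjective, and its kernel has order
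$$[\Gamma':\Gamma]=\prod_m\big(\lfloor m/2\rfloor!\big)^{b_{m-1}}.$$

By Theorem B(3), the same computation applies to the Chern classes, with $(n-1)!=\big(\tfrac{m+i}2-1\big)!$ in place of $\lfloor m/2\rfloor!$. The resulting order tends to infinity with $i$. ∎
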